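\documentclass{amsart}

\usepackage{amssymb}

\title{Inhomogeneous Strichartz estimates from a fixed-time inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pa}[1]{\Bigl(#1\Bigr)}
\newcommand{\ip}[1]{\langle #1 \rangle}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\qt}{{\widetilde{q}}}
\newcommand{\rt}{{\widetilde{r}}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

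\maketitle

\section{Introduction}

Fix $\sigma>0$, a Hilbert space $H$ and a measure space $(X,\d\mu)$.
Suppose that $U(t):H\to L^2_X$, $t\in\R$, is a measurable family of linear
operators for which the \emph{energy estimate}
\begin{equation}\label{eq:energy}
  \norm{U(t)h}_{2}\les\norm{h}_H
\end{equation}
and the \emph{dispersive inequality}
\begin{equation}\label{eq:disp}
  \norm{U(t)U^*(s)v}_{\infty}\les\abs{t-s}^{-\sigma}\norm{v}_{1},
  \qquad t\ne s,\quad v\in L^1_X\cap L^2_X,
\end{equation}
are valid. With the customary notation
\begin{gather*}
  T^*F=\int U^*(s)F(s)\d s,\qquad TT^*F(t)=U(t)T^*F,\\
  (TT^*)_RF(t)=\int_{s<t}U(t)U^*(s)F(s)\d s,
\end{gather*}
and with $L^qL^r$ standing for $L^q_t(\R;L^r_X)$, the subject of this note is
the inhomogeneous Strichartz estimate
\begin{equation}\label{eq:main}
  \norm{(TT^*)_RF}_{L^qL^r}\les\norm{F}_{L^{\qt'}L^{\rt'}}.
\end{equation}

\begin{definition}
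  As in~\cite{Fos}, a pair $(q,r)\in[1,\infty]^2$ is called
  \emph{$\sigma$-acceptable} if $1/q<\sigma(1-2/r)$ or $(q,r)=(\infty,2)$.
  In particular $r\ge2$.
\end{definition}

Keel and Tao~\cite{KT} established~\eqref{eq:main} when both pairs lie on the
line $1/q=\sigma(1/2-1/r)$, $q\ge2$, including the endpoint $q=2$ for
$\sigma>1$. Estimates off that line had been found by Harmse~\cite{Har},
Oberlin~\cite{Obe} and Kato~\cite{Kat}. The theorem below is due to
Foschi~\cite[Theorem~1.4]{Fos}; Vilela~\cite{Vil} independently obtained
essentially the same range for the Schr\"odinger equation.

\begin{theorem}[Global estimates]\label{thm:global}
  Let $(q,r)$ and $(\qt,\rt)$ be $\sigma$-acceptable pairs with
  \begin{gather}
    \label{eq:scaling}
    \frac1q+\frac1\qt=\sigma\pa{1-\frac1r-\frac1\rt},\\
    \label{eq:corner}
    \qt'\le r\ \text{ if } q=\infty,\qquad q'\le\rt\ \text{ if }\qt=\infty.
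  \end{gather}
  Then~\eqref{eq:main} is true in each of the following cases.
  \begin{itemize}
  \item Non sharp case: $1/q+1/\qt<1$,
    \begin{equation}\label{eq:ratio}
      \frac{\sigma-1}r\le\frac\sigma\rt,\qquad
      \frac{\sigma-1}\rt\le\frac\sigma r,
    \end{equation}
    and $r,\rt<\infty$ if $\sigma=1$.
  \item Sharp case: $\sigma>1$, $1/q+1/\qt=1$, both inequalities
    in~\eqref{eq:ratio} are strict, and
    \begin{equation}\label{eq:technical}
      q\le r,\qquad \qt\le\rt.
    \end{equation}
  \end{itemize}
\end{theorem}

When $\sigma<1$, or $\sigma=1$ and $r,\rt<\infty$, the conditions of the non
sharp case follow from~\eqref{eq:scaling}.

\begin{remark}\label{rem:corner}
  Condition~\eqref{eq:corner} is absent from~\cite{Fos}, but the theorem is
  false without it. (The argument there moves $1/q$ in both directions, which
  cannot be done at $1/q=0$.) Example~\ref{exa} shows that~\eqref{eq:main} can
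  fail at every choice of exponents that it excludes, so
  theorem~\ref{thm:global} consists of exactly the true cases of the printed
  statement. For $q=\infty$, by~\eqref{eq:scaling}, the condition reads
  \begin{equation}\label{eq:corner2}
    (\sigma-1)\pa{1-\frac1r}\le\frac\sigma\rt,
  \end{equation}
  so it is a restriction only if $\sigma>1$ and $r>2$. The later
  accounts~\cite{Tag,BCL} remove the pairs $(\infty,r)$, $r>2$, from the
  definition of acceptability. Restrictions like~\eqref{eq:corner} are familiar
  from homogeneous estimates with $L^p$ data; compare~\cite{Kat,Ovc}.
\end{remark}

The proofs of Foschi and of Taggart~\cite{Tag}, who treats general Banach
couples, take the Keel--Tao theorem as an input. They derive estimates on pairs
of time intervals by computing a four-dimensional convex hull, rescale them,
and sum them over a Whitney decomposition of $\{s<t\}$ with the help of atomic
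decompositions or bilinear interpolation. We replace these steps by one
inequality, in which $t$ is kept fixed.

\begin{theorem}[Fixed-time estimates]\label{thm:fixed}
  Let $2\le r\le\rt\le\infty$ satisfy~\eqref{eq:ratio}, with $\rt<\infty$ if
  $\sigma=1$. Put
  \begin{equation}\label{eq:malpha}
    \frac1m=1-\sigma\pa{\frac1r-\frac1\rt},\qquad
    \alpha=1-\sigma\pa{1-\frac1r-\frac1\rt},
  \end{equation}
  so that $m\alpha-1=-m\sigma(1-2/r)$. Then, uniformly in $t\in\R$,
  \begin{equation}\label{eq:fixed}
    \norm{TT^*F(t)}_r^m\les\int\abs{t-s}^{m\alpha-1}\norm{F(s)}_{\rt'}^m\d s.
  \end{equation}
\end{theorem}

For $r=\rt$ we have $m=1$, and~\eqref{eq:fixed} is the decay estimate on which
the classical $TT^*$ argument rests. The point is that the same argument works
for $r<\rt$ once it is applied to $m$-th powers. The right hand side
of~\eqref{eq:fixed} is a fractional integral, and for finite time exponents the
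non sharp case is just the Hardy--Littlewood--Sobolev inequality. In the sharp
case $\alpha=0$, and we cut the integral in two. The Keel--Tao endpoint is not
assumed; it is obtained along the way. As a by-product,
section~\ref{sec:technical} shows that~\eqref{eq:technical} can be replaced by
$1<q<\infty$.

\begin{remark}
  The two bounds interpolated in the proof of theorem~\ref{thm:fixed} are the
  ones Foschi interpolates on unit intervals; we carry the weight
  $\abs{t-s}^{-\sigma}$ through the interpolation, by Stein's
  method~\cite{Ste56}. The dual of~\eqref{eq:fixed} is a time-weighted
  homogeneous estimate for $L^{r'}$ data, and related estimates are used in the
  $L^p$ theory of the Schr\"odinger equation (see for instance~\cite{Hya}).
  In the sharp case, the idea of perturbing the space exponents is Keel and
  Tao's. Splitting into a near and a far part is the mechanism of Bourgain's
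  summation trick (see~\cite{BCL}). It is also the basis of Hadama's recent
  proof~\cite{Had} of the Keel--Tao endpoint, which adapts~\cite{HT} and
  concerns the case $q=\qt=2$, $r=\rt$.
\end{remark}

\begin{remark}\label{rem:sym}
  By duality, \eqref{eq:main} is a bound for
  $\iint_{s<t}\ip{U^*(s)F(s),U^*(t)G(t)}\d s\d t$. Passing to the family
  $U(-t)$, which also obeys~\eqref{eq:energy} and~\eqref{eq:disp}, exchanges
  the roles of $F$ and $G$. We may therefore exchange $(q,r)$ with $(\qt,\rt)$,
  and this remains so if $t-s$ is restricted to an interval. Note also that,
  under~\eqref{eq:scaling},
  \begin{equation}\label{eq:accept}
    \alpha=\frac1{\qt'}-\frac1q,\qquad\text{and}\qquad
    \frac1q<\sigma\pa{1-\frac2r}\iff\sigma\pa{\frac1r-\frac1\rt}<\frac1\qt.
  \end{equation}
\end{remark}

All estimates are proved for \emph{step functions}, that is, finite sums
$F(s)=\sum\chi_{E_i}(s)v_i$ with $E_i\subset\R$ bounded and measurable and
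$v_i\in L^1_X$ simple. They extend by density.

Besides the Riesz--Thorin theorem, the three lines lemma and Young's
inequality, the proof of theorem~\ref{thm:global} uses two textbook facts.
\begin{itemize}
\item[(HLS)] If $1<a<b<\infty$, convolution with $\abs{s}^{1/a-1/b-1}$ maps
  $L^a(\R)$ to $L^b(\R)$ \cite[Chapter~V]{Ste70}.
\item[(L)] If $1/p_\pm=1/p\pm\eta\in(0,1)$, $\eta>0$, and
  $1\le b,b_\pm<\infty$, the Lorentz spaces satisfy
  $(L^{p_+,b_+},L^{p_-,b_-})_{1/2,b}=L^{p,b}$ \cite[Theorem~5.3.1]{BL}.
  Moreover $L^{p,p}=L^p$, and $L^{p,b}$ increases with $b$.
\end{itemize}

\section{Proof of the fixed-time estimates}\label{sec:fixed}

Let $1/Q=\sigma(1/2-1/R)$, with $2<Q\le\infty$. We first recall why
\begin{equation}\label{eq:hom}
  \norm{T^*F}_H\les\norm{F}_{L^{Q'}L^{R'}}.
\end{equation}
For $Q=\infty$ this is~\eqref{eq:energy}. Otherwise, the Riesz--Thorin theorem
bounds the norm of $U(t)U^*(s):L^{R'}_X\to L^R_X$ by $C\abs{t-s}^{-2/Q}$, and
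(HLS) gives
\begin{equation*}
  \norm{T^*F}_H^2\les\iint\abs{t-s}^{-2/Q}\norm{F(s)}_{R'}\norm{F(t)}_{R'}\d s\d t
  \les\norm{F}_{L^{Q'}L^{R'}}^2.
\end{equation*}

\begin{proof}[Proof of theorem~\ref{thm:fixed}]
  If $r=\infty$, then~\eqref{eq:fixed} follows by integrating~\eqref{eq:disp}.
  Let $r<\infty$ and set
  \begin{equation*}
    \theta=\frac2r,\qquad R=\frac{2\rt}r,\qquad
    \frac1Q=\sigma\pa{\frac12-\frac1R},
    \qquad\text{so that}\qquad
    \frac1m=1-\frac\theta Q,\qquad\frac1{\rt'}=1-\frac\theta R.
  \end{equation*}
  The hypotheses give $Q>2$, except in the \emph{borderline case} $\sigma>1$,
  $(\sigma-1)/r=\sigma/\rt$, where $Q=2$. For $Q=2$, estimate~\eqref{eq:hom}
  will be proved at the end of section~\ref{sec:sharp}. That section uses
  neither the borderline case nor section~\ref{sec:nonsharp}, so there is no
  circularity.

  By~\eqref{eq:disp}, and by~\eqref{eq:energy} with~\eqref{eq:hom},
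  \begin{equation}\label{eq:two}
    \norm{TT^*F(t)}_\infty\les\int\abs{t-s}^{-\sigma}\norm{F(s)}_1\d s,\qquad
    \norm{TT^*F(t)}_2\les\norm{F}_{L^{Q'}L^{R'}}.
  \end{equation}
  We interpolate. By Fatou's lemma we may assume that $F(s)=0$ for $s$ near
  $t$. Write $f(s)=\norm{F(s)}_{\rt'}$ and
  $w(s)=\abs{t-s}^{-\sigma(1-\theta)}f(s)$. The right hand side
  of~\eqref{eq:fixed} is $\int w^m$, which we normalize to be $1$. Given a
  simple function $g$ with $\norm{g}_{r'}=1$, define, on the supports of $F$
  and $g$,
  \begin{equation*}
    F_z=\abs{t-s}^{\sigma(1-z)}\,w^{m(1-z/Q)}
    \pa{\frac{\abs F}f}^{\rt'(1-z/R)}\sgn F,\qquad
    g_z=\abs g^{r'(1-z/2)}\sgn g.
  \end{equation*}
  Then $F_\theta=F$, $g_\theta=g$, and
  \begin{align*}
    \operatorname{Re}z=0:&\quad \norm{F_z(s)}_1=\abs{t-s}^\sigma w(s)^m,
    &&\norm{g_z}_1=1;\\
    \operatorname{Re}z=1:&\quad \norm{F_z(s)}_{R'}=w(s)^{m/Q'},
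    &&\norm{g_z}_2=1.
  \end{align*}
  The entire function $z\mapsto\int_X TT^*F_z(t)\,g_z\d\mu$ is bounded in the
  strip $0\le\operatorname{Re}z\le1$, and by~\eqref{eq:two} it is $O(1)$ on both
  edges. By the three lines lemma it is $O(1)$ at $z=\theta$. Taking the
  supremum over $g$ gives~\eqref{eq:fixed}.
\end{proof}

Since $t$ is fixed, we may replace $F(s)$ by $\chi_E(s)F(s)$ for any
measurable set $E\subset\R$. Thus~\eqref{eq:fixed} also holds with both
integrals in $s$ restricted to $E$; in particular it holds for $(TT^*)_R$.

\section{Proof of the global estimates: non sharp case}\label{sec:nonsharp}

By remark~\ref{rem:sym} we may assume $r\le\rt$. Write $u=(TT^*)_RF$ and
$f(s)=\norm{F(s)}_{\rt'}$.

If $(q,r)=(\infty,2)$, then $m=\qt'$ and $m\alpha=1$, so~\eqref{eq:fixed}
is already~\eqref{eq:main}. For any other acceptable pair $(q,r)$ we have
$r>2$, and~\eqref{eq:accept} together with $1/q+1/\qt<1$ gives
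\begin{equation*}
  m<\qt'<q.
\end{equation*}

Suppose $q<\infty$. Since $m\alpha=m/\qt'-m/q$, we can apply (HLS) with
$a=\qt'/m$ and $b=q/m$ to~\eqref{eq:fixed}:
\begin{equation*}
  \norm{u}_{L^qL^r}^m\les\bigl\|\abs{\,\cdot\,}^{m\alpha-1}*f^m\bigr\|_{q/m}
  \les\norm{f^m}_{\qt'/m}=\norm{F}_{L^{\qt'}L^{\rt'}}^m.
\end{equation*}
This is~\eqref{eq:main}.

There remains the case $q=\infty$, $r>2$, in which $\alpha=1/\qt'\in(0,1)$.
Acceptability of $(\qt,\rt)$ and~\eqref{eq:scaling} force $r<\rt$. If
$\sigma>1$, then~\eqref{eq:corner2} and $r>2$ give $(\sigma-1)/r<\sigma/\rt$.
Hence, for small $\delta>0$, theorem~\ref{thm:fixed} applies to
$(r_\pm,\rt)$, where $1/r_\pm=1/r\pm\delta$. Call the corresponding exponents
$m_\pm$ and $\alpha_\pm=1/p_\pm=1/\qt'\pm\sigma\delta$. Since $r_\pm>2$, the
kernel in~\eqref{eq:fixed} decreases with $\abs{t-s}$. Replacing $f$ by its
decreasing rearrangement $f^*$, we get
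\begin{equation*}
  \norm{u(t)}_{r_\pm}\les
  \pa{\int_0^\infty s^{m_\pm/p_\pm-1}f^*(s)^{m_\pm}\d s}^{1/m_\pm}
  \approx\norm{f}_{L^{p_\pm,m_\pm}}.
\end{equation*}
The same bounds apply with $hF/f$ in place of $F$, for any scalar function
$h(s)$. So the linear map $h\mapsto(TT^*)_R(hF/f)(t)$ is bounded from
$L^{p_\pm,m_\pm}(\R)$ to $L^{r_\pm}_X$, uniformly in $t$ and $F$. By (L) it is
bounded from $L^{\qt'}(\R)$ to $L_X^{r,\qt'}$, which is contained in $L^r_X$
because $\qt'\le r$. Taking $h=f$ finishes the proof.

\section{Proof of the global estimates: sharp case}\label{sec:sharp}

Let $\sigma>1$ and $1<q<\infty$. Denote by $\Omega_q$ the open set of points
$(1/r,1/\rt)\in(0,1/2)^2$ such that both inequalities in~\eqref{eq:ratio} are
strict and
\begin{equation*}
  -\frac1q<\sigma\pa{\frac1r-\frac1\rt}<\frac1{q'}.
\end{equation*}
For $\lambda>0$ we write $(TT^*)_R=S^+_\lambda+S^-_\lambda$, where the integral
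is restricted to $0<t-s<\lambda$ in $S_\lambda^+$ and to $t-s\ge\lambda$ in
$S_\lambda^-$.

\begin{lemma}\label{lem:nearfar}
  Let $(1/r,1/\rt)\in\Omega_q$ and let $\alpha$ be as in~\eqref{eq:malpha}. If
  $\pm\alpha>0$, then
  \begin{equation*}
    \norm{S_\lambda^\pm F}_{L^qL^r}\les\lambda^\alpha\norm{F}_{L^qL^{\rt'}}.
  \end{equation*}
\end{lemma}

\begin{proof}
  The statement is unchanged when $(q,r)$ and $(q',\rt)$ are exchanged, so we
  may assume $r\le\rt$. Then $m<q$ by the definition of $\Omega_q$. With
  $f(s)=\norm{F(s)}_{\rt'}$, theorem~\ref{thm:fixed} gives
  \begin{equation}\label{eq:conv}
    \norm{S^\pm_\lambda F(t)}_r^m\les(\kappa^\pm*f^m)(t),
  \end{equation}
  where $\kappa^+$ and $\kappa^-$ are the restrictions of $s^{m\alpha-1}$ to
  $(0,\lambda)$ and to $[\lambda,\infty)$. If $\pm\alpha>0$, then
  $\int\kappa^\pm=\lambda^{m\alpha}/(m\abs\alpha)$. Apply Young's inequality in
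  $L^{q/m}$.
\end{proof}

Now let the exponents be as in the sharp case. The strict
inequalities~\eqref{eq:ratio} give $r,\rt<\infty$, so $1<q=\qt'<\infty$
by~\eqref{eq:technical}. By~\eqref{eq:accept}, acceptability of the two pairs
shows that $(1/r,1/\rt)\in\Omega_q$, and $\alpha=0$ at this point. Put
$p=\rt'$ and
\begin{equation*}
  \frac1{p_\pm}=\frac1p\pm\delta,\qquad\frac1{r_\pm}=\frac1r\pm2\delta,
\end{equation*}
with $\delta>0$ so small that the four points $(1/r_i,1/p_j')$,
$i,j\in\{+,-\}$, lie in $\Omega_q$. Identifying the signs with $\pm1$, the
value of $\alpha$ at such a point is $(2i-j)\sigma\delta$. It has the sign of
$i$, and therefore lemma~\ref{lem:nearfar} yields
\begin{equation}\label{eq:four}
  \lambda^{-2i\sigma\delta}\norm{S^i_\lambda F}_{L^qL^{r_i}}\les
  \lambda^{-j\sigma\delta}\norm{F}_{L^qL^{p_j}},\qquad i,j\in\{+,-\}.
\end{equation}

Let $u=(TT^*)_RF$. For $\lambda\in2^\Z$ define
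\begin{align*}
  k_\lambda(s)&=\inf_{F(s)=v_++v_-}
  \bigl(\lambda^{-\sigma\delta}\norm{v_+}_{p_+}
  +\lambda^{\sigma\delta}\norm{v_-}_{p_-}\bigr),\\
  K_\lambda(t)&=\inf_{u(t)=v_++v_-}
  \bigl(\lambda^{-2\sigma\delta}\norm{v_+}_{r_+}
  +\lambda^{2\sigma\delta}\norm{v_-}_{r_-}\bigr).
\end{align*}
These are the $K$-functionals $\tau^{-1/2}K(\tau,\cdot)$ along geometric
sequences of values of $\tau$. Thus (L) says that, for $1\le b<\infty$,
\begin{equation}\label{eq:K}
  \sum_\lambda k_\lambda(s)^b\approx\norm{F(s)}_{L^{p,b}}^b,\qquad
  \sum_\lambda K_\lambda(t)^b\approx\norm{u(t)}_{L^{r,b}}^b.
\end{equation}
For fixed $\lambda$, split $F=F_++F_-$ into step functions%
\footnote{$F$ takes finitely many values $v$. For each of them, replace a
  nearly optimal splitting $v_++v_-$ by $v\chi_A+v\chi_{X\setminus A}$, where
  $A=\{\abs{v_+}\ge\abs{v_-}\}$. This costs at most a factor $2$.}
with $\lambda^{-j\sigma\delta}\norm{F_j(s)}_{p_j}\les k_\lambda(s)$ for all
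$s$. Since $u=\sum_{i,j}S^i_\lambda F_j$, we have
\begin{equation}\label{eq:split}
  K_\lambda(t)\le\sum_{i,j}\lambda^{-2i\sigma\delta}\norm{S^i_\lambda F_j(t)}_{r_i},
\end{equation}
and~\eqref{eq:four} gives $\int K_\lambda^q\d t\les\int k_\lambda^q\d s$.
Summing over $\lambda$ and using~\eqref{eq:K} with $b=q$, we find
\begin{equation*}
  \norm{u}_{L^qL^{r,q}}\les\norm{F}_{L^qL^{p,q}}.
\end{equation*}
Condition~\eqref{eq:technical} means $p\le q\le r$, so $L^p\subset L^{p,q}$ and
$L^{r,q}\subset L^r$. This proves the sharp case.

In particular, we may take $q=\qt=2$ and $r=\rt=R=2\sigma/(\sigma-1)$. Then
\begin{equation*}
  \norm{T^*F}_H^2=2\operatorname{Re}\int\ip{(TT^*)_RF(t),F(t)}\d t
  \les\norm{F}_{L^2L^{R'}}^2.
\end{equation*}
This is~\eqref{eq:hom} for $Q=2$, which was postponed in
section~\ref{sec:fixed}. The proofs of theorems~\ref{thm:fixed}
and~\ref{thm:global} are complete.

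\section{Remarks on the conditions}\label{sec:technical}

Nothing in this section is needed for theorem~\ref{thm:global}. Foschi
describes~\eqref{eq:technical} as an apparently technical condition, and the
interest of improving the case $q=\qt'$ is pointed out in~\cite{BCL}. Because
\eqref{eq:conv} holds pointwise in $t$, the condition is easy to remove. We
have not found the following statement in the literature.

\begin{proposition}\label{pro:allq}
  The sharp case of theorem~\ref{thm:global} remains true
  when~\eqref{eq:technical} is replaced by $1<q<\infty$.
\end{proposition}

\begin{proof}
  We keep the notation of section~\ref{sec:sharp}; again
  $(1/r,1/\rt)\in\Omega_q$. Suppose first that $r<\rt$, and take $\delta$ so
  small that $r_i<p_j'$ for all $i,j$. Let $a$ be the largest of the four
  corresponding values of $m$. Then $a<q$, and $a<2$ because
  $1/m=1-\theta/Q>1/2$.

  If $\pm\alpha>0$, the kernel $\kappa^\pm$ has an even majorant, nonincreasing
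  in $\abs s$, with integral $O(\lambda^{m\alpha})$. So~\eqref{eq:conv} implies
  $\norm{S_\lambda^\pm F(t)}_r\les\lambda^\alpha M(f^m)(t)^{1/m}$, where $M$ is
  the Hardy--Littlewood maximal operator. Using this at the four points,
  together with H\"older's inequality, we deduce from~\eqref{eq:split} that
  \begin{equation*}
    K_\lambda(t)^a\les M(k_\lambda^a)(t).
  \end{equation*}
  By the Fefferman--Stein inequality~\cite{FS}, $M$ acts boundedly on
  $L^c(\R;\ell^d)$ for $1<c,d<\infty$. We take $c=q/a$, $d=2/a$ and
  use~\eqref{eq:K} with $b=2$. The result is
  $\norm{u}_{L^qL^{r,2}}\les\norm{F}_{L^qL^{p,2}}$, which
  implies~\eqref{eq:main} since $p\le2\le r$.

  The case $r>\rt$ follows by remark~\ref{rem:sym}. If $r=\rt$, apply the
  Riesz--Thorin theorem for mixed norms~\cite{BP} to the estimates at the two
  points $(1/r\pm\varepsilon,1/\rt\mp\varepsilon)\in\Omega_q$.
\end{proof}

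Condition~\eqref{eq:corner}, on the other hand, cannot be removed.

\begin{example}\label{exa}
  Let $X=\{1,2,\dots\}$ with $\mu(\{k\})=2^{k\sigma}$. Let
  $H=\bigoplus_{k\ge1}L^2(\R)$ and
  \begin{equation*}
    (U(t)h)(k)=2^{-k(\sigma+1)/2}\int_t^{t+2^k}h_k(y)\d y.
  \end{equation*}
  The Cauchy--Schwarz inequality gives~\eqref{eq:energy}. A direct computation
  shows that
  \begin{equation*}
    (U(t)U^*(s)v)(k)=\bigl(1-2^{-k}\abs{t-s}\bigr)_+\,v(k).
  \end{equation*}
  This vanishes unless $2^k>\abs{t-s}$, and
  $\abs{v(k)}\le2^{-k\sigma}\norm v_1$, so~\eqref{eq:disp} holds.

  Assume $q=\infty$ and~\eqref{eq:scaling}. Let
  $F(s,k)=2^{-k/\qt'-k\sigma/\rt'}$ when $1\le k\le N$ and
  $2^{k-2}\le-s<2^{k-1}$, and let $F=0$ elsewhere. Then
  $\norm F_{L^{\qt'}L^{\rt'}}\approx N^{1/\qt'}$. For $0<t<1/2$ and
  $1\le k\le N$,
  \begin{equation*}
    (TT^*)_RF(t,k)\ge\frac14\,2^{k-2}\,2^{-k/\qt'-k\sigma/\rt'}
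    =\frac1{16}\,2^{-k\sigma/r},
  \end{equation*}
  so that $\norm{(TT^*)_RF}_{L^\infty L^r}\ges N^{1/r}$. Letting $N\to\infty$,
  we see that~\eqref{eq:main} requires $\qt'\le r$. The case $\qt=\infty$
  follows by duality, since the kernel is even in $t-s$.

  For instance, $\sigma=3/2$, $(q,r)=(\infty,4)$, $(\qt,\rt)=(8/7,6)$ satisfy
  all the hypotheses of the non sharp case except~\eqref{eq:corner},
  and~\eqref{eq:main} fails.
\end{example}

\section{Open questions}

\begin{remark}
  Our argument does not reach the sharp case with equality in~\eqref{eq:ratio},
  because $r$ and $\rt$ can then no longer be moved freely. We do not know
  whether~\eqref{eq:main} holds there. Nor does it address the estimates
  outside the range~\eqref{eq:ratio} that are specific to the Schr\"odinger
  group; see~\cite{KS} and the references therein.
\end{remark}

\end{document}
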